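# A three-vertex proof of non-definability for gain-graphic matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Matthews and Mayhew proved that if a group $\Gamma$ is not uniformly locally finite, then the class of $\Gamma$-gain-graphic matroids is not definable in counting monadic second-order logic. We give a short, self-contained proof that uses only gain graphs on three vertices. It needs neither matroid amalgams nor ultrapowers, and it shows that definability already fails in rank three. The same method proves their second theorem, on conviviality graphs.

## 1. Introduction

A group is *uniformly locally finite* if, for every $k$, there is a finite bound on the orders of its subgroups generated by at most $k$ elements. We write CMSO for the counting monadic second-order logic of hypergraphs, called $\mathrm{CMSO}_1$ in [5].

**Previous results.** Mayhew, Newman and Whittle [8] used a Myhill–Nerode argument to show that representability over an infinite field is not monadically definable. Funk, Mayhew and Newman [6] conjectured the analogue for gain-graphic matroids over an infinite group. Funk, Matthews and Mayhew [5] announced that this conjecture is false in general. Their main theorem [5, Theorem 5.7] is that it holds, even for CMSO, for every group that is not uniformly locally finite. They reached the same conclusion for groups with an infinite conviviality graph [5, Theorem 6.4]. I know of no other proof of either theorem.

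Their proof of the main theorem has four parts:

- a Myhill–Nerode lemma for hypergraphs;
- an analysis of proper amalgams of matroids and their relation to amalgams of gain graphs;
- gadgets of unbounded rank that measure word length in an infinite finitely generated group;
- an ultrapower argument that reduces the theorem to groups that are not locally finite.

**What is new.** We keep the first part, with a brief proof. We replace the other three by one construction, which places two finite pieces of Cayley graphs side by side in a matroid of rank three. This gives a stronger statement.

> **Theorem 1.** Let $\Gamma$ be a group that is not uniformly locally finite, and let $\varphi$ be a CMSO sentence. There are two simple matroids of rank three on which $\varphi$ has the same truth value, such that one is $\Gamma$-gain-graphic and the other is not gain-graphic over any group. In particular, the class of $\Gamma$-gain-graphic matroids is not CMSO-definable.

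Two things account for the simplification. First, our matroids are specified by lists of collinear triples, and gluing two of them just combines the lists, so no theory of amalgams is needed. Second, the Myhill–Nerode bound depends only on $\varphi$ and the *number* of generators. We choose the generators after the bound is known, so no ultrapower is needed.

Sections 2 and 3 prove Theorem 1. Section 4 proves the conviviality theorem, also in rank three. The only outside fact used is the standard rank formula (1) below.

**Credit.** Lemma 2 is the Myhill–Nerode lemma of [5], and its proof is the usual composition argument [2, 4], which also underlies the proof in [5]. Encoding group multiplication by collinear triples on three lines goes back to Dowling [3]; Kühne and Yashfe [7] use it for group presentations. From [5] I also take the ideas of a shared edge that represents a word in the generators, and of a generic group element that prevents accidental balanced cycles. A related finite-index argument for constraint satisfaction problems appears in [1].

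### Definitions

A *hypergraph* is a finite set with a family of subsets, called hyperedges. A matroid is a hypergraph whose hyperedges are its independent sets.

CMSO has variables $Z_1,Z_2,\dots$ ranging over subsets of the ground set. Its formulas are built using $\neg$, $\wedge$ and $\exists$ from the atoms $Z_i\subseteq Z_j$, $\mathrm{hyp}(Z_i)$ ("$Z_i$ is a hyperedge"), and $|Z_i|\equiv p \pmod q$.

A *$\Gamma$-gain graph* is a finite graph, with loops and parallel edges allowed, whose oriented edges carry *gains* in $\Gamma$. Reversing an edge inverts its gain. A subgraph is *balanced* if the product of the gains around each of its cycles is $1$. The *frame matroid* of the gain graph is the matroid on its edges with rank function

$$\operatorname{rk}(X)=v(X)-\beta(X), \tag{1}$$

where $v(X)$ and $\beta(X)$ count the vertices and the balanced components of the subgraph formed by $X$ [9, Theorem 2.1]. Such matroids are *$\Gamma$-gain-graphic*.

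## 2. Three lemmas

### Finitely many types

Fix a finite set $K$ of colours. Let $U$ and $V$ be disjoint finite sets, with maps $\kappa\colon 2^U\to K$ and $\delta\colon 2^V\times K\to\{0,1\}$. Following [5], let $(U,\kappa)\boxplus(V,\delta)$ be the hypergraph on $U\cup V$ whose hyperedges are the sets $X\cup Y$ with $X\subseteq U$, $Y\subseteq V$ and $\delta(Y,\kappa(X))=1$.

**Lemma 2.** *Let $\varphi$ be a CMSO sentence. Each pair $(U,\kappa)$ can be given a type so that the truth of $\varphi$ in $(U,\kappa)\boxplus(V,\delta)$ depends only on this type and on $(V,\delta)$. The number of types has a finite bound depending only on $\varphi$ and $|K|$.*

*Proof.* For any formula $\varphi$ and any sequence $\mathbf X=(X_1,X_2,\dots)$ of subsets of $U$, define $\tau_\varphi(\mathbf X)$ recursively as follows.

| $\varphi$ | $\tau_\varphi(\mathbf X)$ |
|---|---|
| $Z_i\subseteq Z_j$ | the truth value of $X_i\subseteq X_j$ |
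| $\mathrm{hyp}(Z_i)$ | $\kappa(X_i)$ |
| $\lvert Z_i\rvert\equiv p \pmod q$ | $\lvert X_i\rvert \bmod q$ |
| $\neg\psi$ | $\tau_\psi(\mathbf X)$ |
| $\psi\wedge\chi$ | $(\tau_\psi(\mathbf X),\tau_\chi(\mathbf X))$ |
| $\exists Z_i\,\psi$ | $\{\tau_\psi(\mathbf X[X_i:=W]) : W\subseteq U\}$ |

The values of $\tau_\varphi$ lie in a finite set depending only on $\varphi$ and $K$.

Let $\mathbf Y$ be a sequence of subsets of $V$. We show by induction that the truth of $\varphi$ under the assignment $Z_i\mapsto X_i\cup Y_i$ is a function of $\tau_\varphi(\mathbf X)$ and $(V,\delta,\mathbf Y)$. This is immediate in the first five cases. In the last case, $\varphi$ holds exactly when there are $\tau\in\tau_\varphi(\mathbf X)$ and $W'\subseteq V$ such that the function for $\psi$ returns "true" on $\tau$ and $(V,\delta,\mathbf Y[Y_i:=W'])$.

For a sentence, take the type to be $\tau_\varphi(\emptyset,\emptyset,\dots)$. ∎

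### Tables

A *table* $T$ consists of three disjoint finite sets $A,B,C$, its *sides*, and a set of *triples* in $A\times B\times C$, any two of which share at most one element. We also regard triples as 3-element sets.

Call the sides and the triples *lines*. Let $M(T)$ be the hypergraph on $A\cup B\cup C$ whose hyperedges are all sets of size at most three, except the 3-element subsets of lines. This is a simple matroid. Indeed, two lines share at most one element, so a 3-element set that cannot augment a given pair lies in the unique line through that pair, and is therefore dependent.

A *realisation* of $T$ in a group $\Gamma$ is a map $f\colon A\cup B\cup C\to\Gamma$ that is injective on each side and satisfies, for all $(a,b,c)\in A\times B\times C$,

$$f(a)f(b)=f(c)\iff (a,b,c)\text{ is a triple of }T. \tag{2}$$

**Lemma 3.** *Suppose each side of $T$ has at least four elements. Then $M(T)$ has rank three, and it is $\Gamma$-gain-graphic if and only if $T$ has a realisation in $\Gamma$.*

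*Proof.* By definition, each side $L$ has rank 2, and $L\cup\{e\}$ has rank 3 for every $e\notin L$. So $M(T)$ has rank three.

Let $\Delta$ be the graph on vertices $1,2,3$ with edges $A$ from 1 to 2, edges $B$ from 2 to 3, and edges $C$ from 1 to 3. Give it gains $f$ and apply (1). The frame matroid is simple exactly when $f$ is injective on each side. Suppose this holds. Any four edges are dependent, as are any three parallel edges. Any other three edges are dependent exactly when they are balanced, that is, when they form a triangle with $f(a)f(b)=f(c)$. So the frame matroid is $M(T)$ if and only if $f$ is a realisation.

It remains to show that any gain graph with frame matroid $M(T)$ and no isolated vertices has underlying graph $\Delta$. Consider a side $L$ as a subgraph. Rank is additive over components and any two edges are independent, so $L$ is connected: otherwise its rank would be at least 3. If $L$ were balanced, it would have three vertices and no loops or parallel edges, hence at most three edges. So $L$ is unbalanced, and by (1) it has exactly two vertices.

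Every component of the whole graph is therefore unbalanced, so by (1) the graph has three vertices. No edge $e\notin L$ has all its ends among the two vertices of $L$, since $L\cup\{e\}$ has rank 3. Hence the three sides occupy the three different pairs of vertices. Each vertex lies in two of these pairs, so there are no loops. The graph is $\Delta$. ∎

### Sums of tables

Fix a finite set $I$. An *$I$-table* is a table whose middle side $B$ contains $I$. The *sum* $T+T'$ of two $I$-tables is formed from copies of them that share only the elements of $I$. Its sides are $A\cup A'$, $B\cup B'$ and $C\cup C'$, and its triples are those of $T$ and those of $T'$. It is a table, because triples from different summands can share only their middle element.

**Lemma 4.** *Let $\varphi$ be a CMSO sentence. Each $I$-table $T$ can be given a type so that the truth of $\varphi$ in $M(T+T')$ depends only on the type of $T$ and on $T'$. The number of types has a finite bound depending only on $\varphi$ and $|I|$.*

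*Proof.* Put $U=(A\cup B\cup C)\setminus I$ and $V=A'\cup B'\cup C'$. Let the colour $\kappa(X)$ of $X\subseteq U$ record

- the numbers $|X\cap A|$, $|X\cap B|$ and $|X\cap C|$, each capped at 4, and
- the family $\{Y\subseteq I : X\cup Y\text{ is a triple of }T\}$.

The number of colours is bounded in terms of $|I|$.

Let $Y\subseteq V$. The recorded numbers, together with $Y$, determine whether $X\cup Y$ has more than three elements and whether it is a 3-element subset of a side. Also, $X\cup Y$ is a triple exactly when $Y$ is in the recorded family, or $X=\emptyset$ and $Y$ is a triple of $T'$. Thus $M(T+T')=(U,\kappa)\boxplus(V,\delta)$, where $\delta$ depends only on $T'$. Apply Lemma 2. ∎

## 3. Proof of Theorem 1

For $S\subseteq\Gamma$, write $S^r$ for the set of products of $r$ elements of $S$.

Since $\Gamma$ is not uniformly locally finite, it is infinite, and for some $k\ge1$ the orders of its $k$-generated subgroups have no finite bound. Put $n=2k+1$. Let $m$ be the bound on the number of types in Lemma 4 for $\varphi$ and $|I|=n+1$.

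Choose $k$ elements generating a subgroup with more than $m+n$ elements. Let $S\subseteq\Gamma$ be any $n$-element set containing these elements, their inverses, and $1$. The sets $S\subseteq S^2\subseteq\cdots$ cover that subgroup, so some $X=S^r$ has more than $m+n$ elements.

For each $g\in X\setminus S$, define an $I$-table $T_g$ with sides

$$A=\{a_x:x\in X\},\qquad B=I=\{b_s:s\in S\}\cup\{b_*\},\qquad C=\{c_x:x\in X\}.$$

Its triples are

$$(a_x,\,b_s,\,c_{xs})\quad(s\in S;\ x,xs\in X)\qquad\text{and}\qquad(a_x,\,b_*,\,c_{xg})\quad(x,xg\in X).$$

Since $g\notin S$, any two elements of a triple determine the third, so this is a table. It records the part of the Cayley graph of $S\cup\{g\}$ that lies on $X$. In a sum, we put primes on the unshared elements of the second summand.

**Claim A.** *$T_g+T_g$ has a realisation in $\Gamma$.*

As $\Gamma$ is infinite and $X$ is finite, there is $t\in\Gamma$ with $X^2\cap tX^2=\emptyset$. Set

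$$f(b_s)=s,\qquad f(b_*)=g,\qquad f(a_x)=f(c_x)=x,\qquad f(a'_x)=f(c'_x)=tx.$$

Since $X\subseteq X^2$ and $g\notin S$, this map is injective on each side. Condition (2) holds by construction when $a$ and $c$ are in the same summand. When they are in different summands, $(a,b,c)$ is not a triple, and $f(a)f(b)\neq f(c)$ because one of these lies in $X^2$ and the other in $tX^2$.

**Claim B.** *If $T_g+T_h$ has a realisation $f$ in any group, then $g=h$.*

Multiplying all values on the second and third sides on the right by $f(b_1)^{-1}$, we may assume $f(b_1)=1$. The triples containing $b_1$ then give $f(c_x)=f(a_x)$ and $f(c'_x)=f(a'_x)$ for all $x\in X$.

Write $g=s_1\cdots s_r$ with $s_i\in S$, and put $w=f(b_{s_1})\cdots f(b_{s_r})$. Every prefix $s_1\cdots s_i$ lies in $X$. Following these prefixes through the triples of each summand gives

$$f(a_g)=f(a_1)\,w\qquad\text{and}\qquad f(a'_g)=f(a'_1)\,w.$$

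The triple $(a_1,b_*,c_g)$ now gives $f(b_*)=w$. So the triple $(a'_1,b_*,c'_h)$ gives

$$f(a'_h)=f(a'_1)\,w=f(a'_g).$$

Since $f$ is injective on each side, $g=h$.

**Conclusion.** As $|X\setminus S|>m$, there are distinct $g,h\in X\setminus S$ such that $T_g$ and $T_h$ have the same type. By Lemma 4, $\varphi$ has the same truth value on $M(T_h+T_h)$ and $M(T_g+T_h)$. All sides have at least four elements, so Lemma 3 applies. Both matroids are simple of rank three. The first is $\Gamma$-gain-graphic by Claim A, and the second is not gain-graphic over any group by Claim B. ∎

Rank three is the least possible. Over an infinite group, every matroid of rank at most two is the frame matroid of a gain graph on two vertices: give each parallel class its own gain, and represent matroid loops by balanced loops.

## 4. The conviviality theorem

Let $F$ be a finite subgroup of $\Gamma$. An *extension* is a finite group $H$ that embeds in $\Gamma$, together with a specified embedding of $F$ in $H$. We regard $F$ as a subgroup of $H$. Two extensions $H,H'$ are *convivial* if there are embeddings $H\to\Gamma$ and $H'\to\Gamma$ that agree on $F$. The vertices of the *$F$-conviviality graph* [5, Definition 6.1] are the classes of extensions, where two extensions are in the same class if they are convivial with exactly the same extensions.

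> **Theorem 5.** If the $F$-conviviality graph of $\Gamma$ is infinite, then no CMSO sentence defines the $\Gamma$-gain-graphic matroids, even among simple matroids of rank three.

*Proof.* Up to isomorphism over $F$, there are only finitely many extensions of each order. So $\Gamma$ is infinite.

Let $I=\{b_s:s\in F\}$. For an extension $H$, let $T_H$ be the $I$-table with sides

$$\{a_x:x\in H\},\qquad I\cup\{d_x:x\in H\},\qquad\{c_x,e_x:x\in H\},$$

and triples $(a_x,b_s,c_{xs})$ and $(a_x,d_y,e_{xy})$ for $x,y\in H$ and $s\in F$. We show that $T_H+T_{H'}$ has a realisation in $\Gamma$ if and only if $H$ and $H'$ are convivial.

Suppose $f$ is a realisation. Define an injective map $\theta\colon H\to\Gamma$ by $\theta(x)=f(a_1)^{-1}f(a_x)$. The triples $(a_x,d_y,e_{xy})$ and $(a_{xy},d_1,e_{xy})$ give

$$\theta(xy)=\theta(x)\,f(d_y)f(d_1)^{-1}.$$

Taking $x=1$ shows that $f(d_y)f(d_1)^{-1}=\theta(y)$, so $\theta$ is a homomorphism. For $s\in F$, the triples $(a_1,b_s,c_s)$ and $(a_s,b_1,c_s)$ give $\theta(s)=f(b_s)f(b_1)^{-1}$. The second summand gives an embedding of $H'$ with the same values on $F$. So $H$ and $H'$ are convivial.

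Conversely, suppose they are convivial. Identify $H$, $H'$ and their common subgroup $F$ with their images under the two embeddings, and put $X=H\cup H'$. Choose $t$ with $X^2\cap tX^2=\emptyset$, and put $Y=X^2\cup tX^2$. Then choose $u,v$ so that $Y$, $Yu$ and $Yv$ are pairwise disjoint. Each successive choice excludes only finitely many elements of $\Gamma$. The six sets

$$pX^2q\qquad(p\in\{1,t\},\ q\in\{1,u,v\})$$

are now pairwise disjoint. Define $f(b_s)=s$ and

$$\begin{aligned}
f(a_x)=f(c_x)&=x, & f(d_x)&=xu, & f(e_x)&=xu &&(x\in H),\\
f(a'_x)=f(c'_x)&=tx, & f(d'_x)&=xv, & f(e'_x)&=txv &&(x\in H').
\end{aligned}$$

By disjointness, $f$ is injective on each side. The values on the three sides have the forms $px$, $yq$ and $p'zq'$, with $x,y,z\in X$. Again by disjointness, $px\cdot yq=p'zq'$ holds exactly when $(p,q)=(p',q')$ and $xy=z$. The pairs $(p',q')$ that occur are $(1,1)$, $(1,u)$, $(t,1)$ and $(t,v)$. They give exactly the four families of triples of $T_H+T_{H'}$. So $f$ is a realisation.

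Now suppose a sentence $\varphi$ defines the $\Gamma$-gain-graphic matroids among simple matroids of rank three. Let $|H|\ge4$. By Lemma 3, $H$ is convivial with an extension $H'$ exactly when $M(T_H+T_{H'})$ satisfies $\varphi$. By Lemma 4, the class of $H$ is therefore determined by the type of $T_H$. There are finitely many types, and finitely many extensions of order less than four up to isomorphism. So the conviviality graph is finite, a contradiction. ∎

## References

1. M. Bodirsky, S. Knäuer and S. Rudolph, *Datalog-expressibility for monadic and guarded second-order logic*, arXiv:2010.05677.
2. B. Courcelle, *The monadic second-order logic of graphs. I. Recognizable sets of finite graphs*, Inform. and Comput. 85 (1990), 12–75.
3. T. A. Dowling, *A class of geometric lattices based on finite groups*, J. Combin. Theory Ser. B 14 (1973), 61–86.
4. S. Feferman and R. L. Vaught, *The first order properties of products of algebraic systems*, Fund. Math. 47 (1959), 57–103.
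5. D. Funk, A. Matthews and D. Mayhew, *Myhill-Nerode for hypergraphs and an application to gain-graphic matroids*, arXiv:2510.00139 (2025).
6. D. Funk, D. Mayhew and M. Newman, *Defining bicircular matroids in monadic logic*, Q. J. Math. 73 (2022), 65–92.
7. L. Kühne and G. Yashfe, *On entropic and almost multilinear representability of matroids*, arXiv:2206.03465.
8. D. Mayhew, M. Newman and G. Whittle, *Yes, the 'missing axiom' of matroid theory is lost forever*, Trans. Amer. Math. Soc. 370 (2018), 5907–5929.
9. T. Zaslavsky, *Biased graphs. II. The three matroids*, J. Combin. Theory Ser. B 51 (1991), 46–72.
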